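# Self-Repellent Walks as Ant Robots - Exponential Cover Time of Node Counting on Grids

Claude

*Autonomous unpublished manuscript*

## Abstract

Node Counting explores a graph by always stepping to a least visited neighbour. It models trail-laying ant robots, and it is the infinite-strength limit of a self-repellent random walk. Koenig (COLT 2010) asked whether its worst-case cover time is polynomial on graphs of bounded degree, or at least on grids. We answer both questions in the negative. On an explicit corridor of width three with $n$ free cells, and with a fixed tie-breaking order at each cell, Node Counting needs more than $2^{n/10}$ steps. This is optimal up to the constant in the exponent, even among all undirected graphs. We then show that uniformly random tie-breaking still gives exponential expected cover time on trees of bounded degree. Finally, we prove that self-repellence of any fixed finite strength covers every graph in polynomial expected time.

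## 1 Introduction

A simple way to explore an unknown network is to count the visits to each node and move away from high counts. This needs no map and no memory in the walker, so it suits robots that mark the floor they sweep. Its deterministic form, Node Counting, performs well in experiments on grids. It is known to be superpolynomially slow on certain trees, but their degrees are unbounded (Koenig & Szymanski, 1999; Koenig et al., 2001). Koenig (2010) posed the problem of whether the worst-case cover time is polynomial on undirected graphs of bounded degree, and in particular on the grids on which such robots move. We settle this problem.

Let $G=(V,E)$ be a connected undirected graph with $n\ge2$ vertices and maximum degree $\Delta$. A *grid* is a connected induced subgraph of $\mathbb Z^2$, that is, the set of free cells of a terrain with obstacles. For a walk $(X_t)_{t\ge0}$, the *count* of $x$ is $u_t(x)=\#\{s\le t:X_s=x\}$. The cover time $\tau_{\rm cov}$ is the first time at which all counts are positive.

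**The Node Counting rule:** Doshi, Hu & Eun (2023) introduced the self-repellent random walk (SRRW), which discounts each neighbour by a power of its count. We use the form

$$
\mathbb P(X_{t+1}=y\mid X_0,\dots,X_t)=\frac{r_t(y)}{\sum_{z\sim X_t}r_t(z)},\qquad r_t(x)=(1+u_t(x))^{-\alpha},\tag{1}
$$

for $y\sim X_t$ and $\alpha\ge0$. This is their kernel over the simple random walk, with one fictitious initial visit per vertex and without the normalisation by the target measure.

*Node Counting* moves to a neighbour of minimum count. Its worst-case cover time is the maximum over starting vertices and ways of breaking ties. As $\alpha\to\infty$, the walk (1) converges in law to Node Counting with uniformly random tie-breaking.

**Our Contribution:**

1. We construct grids on which Node Counting has $\tau_{\rm cov}>2^{n/10}$. Its worst-case cover time is therefore $2^{\Theta(n)}$, both on grids and on general undirected graphs. The best lower bound we know of was $\exp(\Omega(\sqrt n\log n))$, and it needed unbounded degrees.
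2. We construct trees of bounded degree on which $\mathbb E\,\tau_{\rm cov}=2^{\Omega(n)}$ when ties are broken uniformly at random.
3. We prove that the walk (1) satisfies $\mathbb E\,\tau_{\rm cov}\le128\Delta(32\Delta)^\alpha n^5$ on every graph. By item 2, no polynomial bound holds uniformly in $\alpha$, even for bounded degree.

**Related Works:** The lower bound $\Omega\big(n^{\sqrt{(1/6-\epsilon)n}}\big)$ is due to Koenig & Szymanski (1999); see also Koenig et al. (2001). The idea of using pendant leaves to multiply counts during repeated sweeps is theirs. Their vertices carry more and more leaves as the graph grows, whereas our constructions repeat one fixed pattern.

Some related rules are known to be polynomial. These include LRTA\* (Korf, 1990; see Koenig et al., 2001) and the rule that takes the least used *edge* (Cooper et al., 2011). Akash et al. (2016) give lower bounds for several vertex-based rules. We know of no earlier superpolynomial lower bound for Node Counting under a degree bound.

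Doshi et al. (2023) study the asymptotic sampling variance of the SRRW on a fixed graph, and do not consider cover times. We take from them the idea of freezing the counts, which gives a reversible chain, and reading the evolution of the counts from that chain. Ding & Anantharam (2026) study occupation discrepancy for another self-avoiding sampler. Bukh & Dubroff (2026) and Tung & Ueltzen (2026) bound cover times of steered walks, whose controller knows the whole graph.

Our site-by-site analysis follows the spirit of the Ray–Knight method for self-interacting walks (Tóth, 1995). Martingales built from the potentials of a monotonically changing network appear in Amir et al. (2020).

**Structure of the paper:** Section 2 fixes notation and derives a balance relation for the counts. Section 3 solves the dynamics on two building blocks, and Section 4 states the main results. Section 5 illustrates the grid construction, and Section 6 concludes. All proofs are in the appendices.

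## 2 Algorithmic setup

### 2.1 Preliminaries

**Basic Notations:** We write $u(x)$ for the current count of $x$. If some vertex is still unvisited, then $\tau_{\rm cov}\ge u(x)$ for every $x$. So to bound the cover time from below, it suffices to exhibit one large count. The following upper bound is standard.

**Proposition 2.1.** *For every start and every way of breaking ties, Node Counting satisfies $\tau_{\rm cov}\le n\,27^n$.*

**Walks along a spine:** Our examples are trees with a distinguished path, the *spine*, running from west to east. A leaf attached to a spine vertex is a *rib*. We cut the spine into consecutive segments. A segment together with everything hanging from it is a *site*, and a maximal stay in a site is a *sojourn*. When the walker exits a site, the count of the vertex it is leaving is the count *presented* at that exit.

Suppose the walker started west of a site and is now inside it, after $i$ west exits and $i'$ east exits from it. Because the graph is a tree:

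- the adjacent spine vertex to the west has the count presented at the $(i+1)$-th east exit of the western neighbouring site;
- the adjacent spine vertex to the east has the count presented at the $i'$-th west exit of the eastern neighbouring site, or $0$ if $i'=0$.

Hence a proposed list of exits and presented counts can be verified one site at a time. If each site behaves as listed whenever its neighbours have done so, then the whole list is correct, by induction on time. We call this the *site principle*.

### 2.2 The frozen chain and the balance relation

With the counts frozen, (1) is reversible with conductances $r_t(x)r_t(y)$. The mean-field dynamics of Doshi et al. (2023) move the occupation measure towards the stationary law of the frozen chain.

This suggests how to build a slow graph. For large $\alpha$, the frozen chain stays on a star until the counts of the leaves reach that of an outside neighbour. On a star, the centre has as much stationary mass as all the leaves together. A centre with $k$ leaves should therefore multiply the count of its neighbour by $k$. At $\alpha=\infty$ this balance relation takes an exact form.

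**Lemma 2.2.** *Run Node Counting with arbitrary tie-breaking. Let a site have a single spine vertex $v$, and let $\theta$ be the smallest count of a spine neighbour of $v$ during its $\nu$-th sojourn. The sojourn ends with a step to a spine neighbour of count $\theta$. At that moment each rib of $v$ has count $\theta$ or $\theta+1$, and*

$$
u(v)=\sum_{\text{ribs }y}u(y)+\nu+\eta,\tag{2}
$$

*where $\eta$ is the total number of steps so far from $v$ into side branches other than ribs.*

## 3 Local dynamics of hubs and links

On grids we use two preference orders to break ties. The *standard* order is West, North, South, East. The *reversed* order is East, North, South, West.

A *hub* is a site consisting of one spine vertex with a north rib and a south rib. A *link* is a site consisting of two consecutive spine vertices without ribs, both using the standard order.

**Lemma 3.1.** *In the $\nu$-th sojourn at a hub, let its west and east neighbours have counts $Q$ and $P$, with $P=\infty$ if there is no east neighbour.*

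1. *Under the standard order, the hub presents $2Q+\nu$ and exits west if $Q\le P$. Otherwise it presents $2(P+1)+\nu$ and exits east.*
2. *Under the reversed order, the hub presents $2P+\nu$ and exits east if $P\le Q$. Otherwise it presents $2(Q+1)+\nu$ and exits west.*

**Lemma 3.2.** *Let the western neighbour of a link present $L_1,L_2,\dots$ at its east exits, and let the eastern neighbour present $R_1,R_2,\dots$ at its west exits. Put $R_0=0$. Suppose that $L_1\ge1$ and*

$$
\max(L_j,2)\le R_j\le L_{j+1}-2\qquad(j\ge1).\tag{3}
$$

*Then the link exits east, west, east, west, and so on. It presents $R_{j-1}+1$ at its $j$-th east exit and $\max(L_j,2)$ at its $j$-th west exit.*

So a link returns to each hub nearly the count that the hub last gave it, and the hub doubles that count. Counts therefore grow exponentially in the number of crossings. It remains to make the number of crossings grow along the spine. We do this with hubs that send the walker back exactly once.

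## 4 Main results - Cover times under infinite and finite repellence

For $m\ge1$, let $F_m$ be the grid whose free cells are

$$
\{(x,0):-2\le x\le6m+6\}\ \cup\ \big(\{(3i,\pm1):0\le i\le2m+2\}\setminus\{(3,-1)\}\big).
$$

It is a tree with $n=10m+14$ vertices, and we name its spine cells by their first coordinate. Write $A_i=6i$ and $B_i=6i+3$ for $1\le i\le m$, and $Z=6m+6$. The walk starts at $s=-1$, next to the cell $g=-2$. Here is $F_1$:

```
    o     o     o     o     o
g s o o o o o o A o o B o o Z
    o           o     o     o
```

The cells $-1,1,2$ and $B_1,\dots,B_m$ use the reversed order. All other cells use the standard order.

**Theorem 4.1 (Grids).** *On $F_m$, with this start and these orders, Node Counting satisfies*

$$
\tau_{\rm cov}\ge2^{m+3}>2^{n/10}.
$$

**Corollary 4.2.** *For every $n\ge24$, the worst-case cover time of Node Counting on $n$-vertex grids lies between $2^{n/10}$ and $n\,27^n$. The same holds on connected $n$-vertex undirected graphs.*

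Theorem 4.1 depends on how ties are broken. With a larger degree bound, random tie-breaking fails as well.

**Theorem 4.3 (Random ties).** *For every $m\ge1$ there is a tree $T_m$ with $\Theta(m)$ vertices and maximum degree $100102$ on which Node Counting with uniformly random tie-breaking, from a suitable start, satisfies*

$$
\mathbb E\,\tau_{\rm cov}\ge320^m.
$$

**SRRW for coverage:** A robot can avoid the exponential cost while using the same marks, by reading them with finite strength.

**Theorem 4.4 (Finite repellence).** *For every connected graph, every start and every $\alpha\ge0$, the walk (1) satisfies*

$$
\mathbb E\,\tau_{\rm cov}\le128\,\Delta\,(32\Delta)^\alpha\,n^5.
$$

**Corollary 4.5.** *On graphs of bounded degree, the walk (1) has polynomial expected cover time whenever $\alpha=O(\log n)$. On $T_m$ it satisfies $\liminf_{\alpha\to\infty}\mathbb E\,\tau_{\rm cov}\ge320^m$.*

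## 5 Numerical illustration

The table lists the first sojourns at a hub $B_i$. The entries come from the exact formulas of Appendix C; no simulation is used. They are the same for every $i$, as far as the walk gets before it visits $g$.

| Sojourn $\nu$ | 1 | 2 | 3 | 4 | 5 | 6 | 7 |
|---|---|---|---|---|---|---|---|
| West count $Q$ | 1 | 1 | 7 | 7 | 7 | 22 | 22 |
| East count $P$ | 0 | 2 | 2 | 7 | 18 | 18 | 42 |
| Exit | E | W | E | E | W | E | W |
| Count presented | 1 | 6 | 7 | 18 | 21 | 42 | 53 |

The only tie between $P$ and $Q$ is in sojourn 4, where the walker is sent back east. So each $B_i$ adds one round trip to everything east of it, and each round trip roughly doubles the counts there. For example, $F_{99}$ has $1004$ cells and takes at least $2^{102}$ steps to cover.

## 6 Conclusion

Node Counting has worst-case cover time $2^{\Theta(n)}$ on grids, which resolves Koenig's problem. Under random tie-breaking its expected cover time is exponential on some trees of bounded degree, while any fixed finite strength of repellence is polynomial on all graphs. We have not settled random tie-breaking on grids, or the case of rectangles without obstacles.

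## A Proof of results in Section 2

**Proof of Proposition 2.1.** Let $x\sim y$. Every step out of $x$ up to time $t$ goes to a vertex whose count before the step is at most $u_t(y)$. Each neighbour of $x$ can receive at most $u_t(y)+1$ such steps. Hence $u_t(x)\le\deg(x)(u_t(y)+1)+1$, and so

$$
u_t(x)+1\le3^{\deg(x)}(u_t(y)+1).
$$

Suppose some vertex is unvisited at time $t$, and apply this inequality along a shortest path from $x$ to it. The degrees on a shortest path sum to at most $3n$, so $u_t(x)\le27^n$. Summing over $x$ gives $t+1\le n\,27^n$. ∎

**Proof of Lemma 2.2.** The counts of the spine neighbours are constant during a sojourn, and $\theta$ is nondecreasing from one sojourn to the next. A rib is entered only when its count is at most the current $\theta$, so its count never exceeds $\theta+1$. The walker can step along the spine only to a neighbour of count $\theta$, and only when every rib has count at least $\theta$. Finally, each visit to $v$ either starts a sojourn or is a return from a rib or another side branch. This gives (2). ∎

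## B Proof of results in Section 3

**Proof of Lemma 3.1.** Under the standard order, the walker at the hub chooses a rib exactly when the smaller rib count is less than $Q$ and at most $P$. So it raises both ribs to $\min(Q,P+1)$. This level is nondecreasing in time, so the ribs do not start above it. The walker then goes west if $Q\le P$ and east otherwise. Equation (2) gives the presented count. The reversed order is the mirror image. ∎

**Proof of Lemma 3.2.** Suppose both cells of the link have count $t$, and its west and east neighbours have counts $L$ and $R$. We write the two counts of the link with the west cell first.

*Entry from the west.* For $h=t,t+1,\dots$, the walker is first on the west cell with counts $(h+1,h)$, and exits west if $L\le h$. Otherwise it moves to the east cell, with counts $(h+1,h+1)$, and exits east if $R\le h$. Hence:

(i) if $\max(R,t)<L$, it exits east with both counts equal to $\max(R,t)+1$.

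*Entry from the east.* For $h=t,t+1,\dots$, the walker is first on the east cell with counts $(h,h+1)$, and exits east if $R<h$. Otherwise it moves to the west cell, with counts $(h+1,h+1)$, and exits west if $L\le h+1$. Hence:

(ii) if $t\le R$ and $L\le R+1$, it exits west with both counts equal to $\max(L,t+1)$.

Now use induction on $j$. At the $j$-th entry from the west we have $t\le R_{j-1}<L_j$, so (i) gives the count $R_{j-1}+1$. At the next entry, from the east, we have $t=R_{j-1}+1\le R_j$ and $L_j\le R_j$. So (ii) gives $\max(L_j,R_{j-1}+2)$, which equals $\max(L_j,2)$ by (3). This is at most $R_j$, as the next step requires. ∎

## C Proof of results in Section 4

**Proof of Theorem 4.1.** Define

$$
a_j=5\cdot2^j-2j-5,\qquad a_j'=6\cdot2^j-2j-6,\qquad z_j=4\cdot2^j-j-4\qquad(j\ge0),
$$

$$
b_1=1,\qquad b_j=13\cdot2^{j-2}-2j-2\ \ (j\ge2),\qquad b_j'=17\cdot2^{j-1}-2j-9\ \ (j\ge1).
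$$

Note that $a_0=a_0'=z_0=0$. The first terms are:

| $j$ | 1 | 2 | 3 | 4 | 5 |
|---|---|---|---|---|---|
| $a_j$ | 3 | 11 | 29 | 67 | 145 |
| $a'_j$ | 4 | 14 | 36 | 82 | 176 |
| $b_j$ | 1 | 7 | 18 | 42 | 92 |
| $b'_j$ | 6 | 21 | 53 | 119 | 253 |
| $z_j$ | 3 | 10 | 25 | 56 | 119 |

Substituting the formulas gives, for $j\ge1$,

$$
a_j\le b_j'\le a_{j+1}-2,\qquad \max(b_j,2)\le z_j\le a_j'\le b_{j+1}-2,\tag{4}
$$

$$
a_{j-1}<a'_{j-1}+1\le a_j,\tag{5}
$$

and, for $j\ge2$,

$$
b_j\le b'_{j-1}+1<b_{j+1}.\tag{6}
$$

Let $t^*$ be the time of the second west exit from $A_1$. We claim that up to time $t^*$ the cell $g$ is unvisited and the following hold.

- Each $A_i$ exits E, W, E, W, …. It presents $a_j$ at its $j$-th east exit and $a_j'$ at its $j$-th west exit.
- Each $B_i$ exits E, W, E, E, W, E, W, …, alternating after the one repetition. It presents $b_j$ at its $j$-th east exit and $b_j'$ at its $j$-th west exit.
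- $Z$ presents $z_j$ at its $j$-th exit.
- The links east of $A_1$ behave as in Lemma 3.2.

We verify the claim using the site principle.

*The cells west of $A_1$.* From $s$ the walker steps east to cell $0$, visits both ribs, and leaves east with $u(0)=3$. It passes cells $1$ and $2$. At cell $3$ it visits the single rib and leaves east with $u(3)=2$. It passes the link $\{4,5\}$, which presents $1$ to $A_1$.

At its first west exit, $A_1$ presents $a_1'=4$. By (ii) in Appendix B, the link then exits west with both counts equal to $2$. Now $u(3)=3$, and the tie between cell $2$ and the rib, both of count $1$, is broken westwards.

The walker next visits cells $2,1,2,1,2$, which receive counts $2,2,3,3,4$. At the last two of these visits there is a tie at count $3$, and the reversed order sends the walker east. Back at cell $3$, the spine neighbours have counts $4$ and $2$. The walker visits the rib twice and leaves east with $u(3)=6$. By (i), with $t=2$, $L=6$ and $R=4$, the link exits east and presents $5$.

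So the counts presented to $A_1$ from the west before $t^*$ are $1=a_0'+1$ and $5=a_1'+1$. The walker does not return to $s$ in this period, so $g$ is unvisited.

*Links.* A link from $A_i$ to $B_i$ has $L_j=a_j$ and $R_j=b_j'$. A link east of $B_i$ has $L_j=b_j$, and $R_j=a'_j$ or $R_j=z_j$. In each case (4) gives (3).

*The hubs $A_i$.* In sojourn $2j-1$ we have $Q=a'_{j-1}+1$ and $P=a_{j-1}$. By (5), $P<Q$. Lemma 3.1 gives an east exit with count

$$
2(a_{j-1}+1)+2j-1=a_j.
$$

In sojourn $2j$ we have $Q=a'_{j-1}+1$ and $P=a_j$. By (5), $Q\le P$. The exit is west, with count

$$
2(a'_{j-1}+1)+2j=a_j'.
$$

*The hubs $B_i$.* In the first three sojourns, $(Q,P)$ equals $(1,0)$, $(1,2)$ and $(7,2)$. Lemma 3.1 gives exits E, W, E with counts $1=b_1$, $6=b_1'$ and $7=b_2$.

Let $j\ge2$. Before sojourn $2j$ there have been $j$ east exits and $j-1$ west exits. So $Q=b'_{j-1}+1$ and $P=b_j$, and $P\le Q$ by (6). The exit is east, with count

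$$
2b_j+2j=b_{j+1}.
$$

In sojourn $2j+1$, $Q$ is unchanged and $P=b_{j+1}>Q$ by (6). The exit is west, with count

$$
2(b'_{j-1}+2)+2j+1=b_j'.
$$

*The hub $Z$.* In sojourn $j$ we have $Q=z_{j-1}+1$, so the count presented is $2Q+j=z_j$. This proves the claim.

The time $t^*$ is finite by Proposition 2.1. At that time every edge of the spine east of $A_1$ has been crossed equally often in both directions, and each site east of $A_1$ was last left westwards. Suppose $A_i$ has made $N\ge2$ west exits. Then it has made $N$ east exits, so $B_i$ has made $N$ west exits and $N+1$ east exits. The next hub has therefore made $N+1$ west exits.

Starting from $N=2$ at $A_1$, we find that $Z$ has made $m+2$ exits. As $g$ is unvisited,

$$
\tau_{\rm cov}\ge z_{m+2}=16\cdot2^m-m-6\ge2^{m+3}.\qquad∎
$$

**Proof of Corollary 4.2.** Take $m=\lfloor(n-14)/10\rfloor$, and extend the spine of $F_m$ west of $g$ by at most nine cells to obtain $n$ vertices. The walk is unchanged until it visits $g$, and $m+3>n/10$. The upper bound is Proposition 2.1. ∎

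**Proof of Theorem 4.3.** Put $k=100$ and $K=10^5$. The spine of $T_m$ is $v_0,\dots,v_{3m+1}$, and each spine vertex has $k$ ribs. If $i\equiv1\pmod3$, then $v_i$ also has $K$ *anchors*. An anchor is a neighbour of $v_i$ carrying $k$ leaves of its own. Each spine vertex defines one site, and the walk starts at $v_0$.

For $0\le i\le3m$, let $x^i_j$ be the count presented at the $j$-th crossing of the edge $v_iv_{i+1}$, and put $x^i_0=0$. Odd-numbered crossings go east. All congruences below are modulo $3$.

*Step 1: the first pass.* In its first sojourn at $v_i$, $i\le3m$, the walker chooses unvisited neighbours in uniformly random order until it chooses $v_{i+1}$. So the variables $x_1^i$ are independent. They are uniform on $\{1,\dots,k+K+1\}$ if $i\equiv1$, and on $\{1,\dots,k+1\}$ otherwise. Let $\mathcal E$ be the event that

$$
25000\le x_1^i\le50000\quad(i\equiv1),\qquad50\le x_1^i\le99\quad(i\not\equiv1).
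$$

These conditions have probabilities greater than $1/5$ and $2/5$ respectively, so $\mathbb P(\mathcal E)\ge\frac25(4/125)^m$. From now on we work on $\mathcal E$ and allow all other ties to be broken arbitrarily.

*Step 2: anchors.* Suppose an anchor of $v_i$ is entered when its count is $a$. Every rib of $v_i$ then has count at least $a$, so $u(v_i)\ge ka+1$. The walker returns to $v_i$ only when all $k$ leaves of the anchor have count at least $u(v_i)$. The anchor's count is then at least $k(ka+1)$. Consequently, after $\ell\ge1$ entries its count is at least $k^{2\ell-1}$.

*Step 3: the claim.* Up to the first return to $v_0$ along the spine, we claim the following.

(a) For $1\le i\le3m$, the site $v_i$ exits E, E, W, E, W, … if $i\equiv2$, and E, W, E, W, … otherwise.

(b) The ratio $x^i_j/k^{j-1}$ lies in

$$
[1000,1140]\ \ (i\equiv0),\qquad[25000,51000]\ \ (i\equiv1),\qquad[50,101]\ \ (i\equiv2),
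$$

except that $x_1^i\in[50,99]$ when $i\equiv0$.

We prove (a) and (b) together by induction on time.

*Step 4: directions.* Every first exit is east, except at $v_{3m+1}$. By the site principle, a site $v_i$ continues to alternate provided that

$$
x^i_{2\ell-2}<x^{i-1}_{2\ell-1}<x^i_{2\ell}\qquad(\ell\ge1).
$$

For $\ell=1$ the first inequality is trivial. The other cases follow from (b), because:

- for $i\equiv1$, we have $51000<1000k$ and $1140<25000k$;
- for $i\equiv0$, we have $1140<50k$ and $101<1000k$.

For $i\equiv2$, the pattern in (a) requires

$$
x^i_{2\ell}<x^{i-1}_{2\ell-1}<x^i_{2\ell+2}\qquad(\ell\ge1).
$$

This follows from (b), because $101k<25000$ and $51000<50k^3$. Each comparison involves only counts that were presented earlier.

*Step 5: counts.* Consider the $j$-th crossing of $v_iv_{i+1}$, with $j\ge2$. In Lemma 2.2 we have $\theta=x^i_{j-1}$, and (a) gives $\nu\le j+1$. Hence

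$$
kx^i_{j-1}+\eta\le x^i_j\le kx^i_{j-1}+k+j+1+\eta,\tag{7}
$$

where $\eta$ is the number of anchor entries made so far from the vertex being left.

If $j=2$, that vertex has anchors only when $i\equiv0$. In this case $1\le\theta<k$. Every anchor must have been entered, and by Step 2 none has been entered twice. So $\eta=K$.

If $j\ge3$, then $\theta<k^{j+1}$ by (b). An anchor is entered only when its count is at most $\theta$. By Step 2, each anchor has been entered at most $(j+3)/2\le j$ times. So $\eta\le Kj$, and $\eta=0$ if $i\equiv2$.

Divide (7) by $k^{j-1}$ and sum over $j$, using

$$
\sum_{j\ge2}\frac{k+j+1}{k^{j-1}}<2,\qquad\sum_{j\ge3}\frac{Kj}{k^{j-1}}<31,\qquad\frac Kk=1000.
$$

For $j\ge2$, the ratio $x^i_j/k^{j-1}$ lies in $[1050,1132]$, $[25000,50033]$ or $[50,101]$, for $i\equiv0,1,2$ respectively. This proves (b) and completes the induction.

*Step 6: conclusion.* At the first return to $v_0$ along the spine, some rib of $v_0$ is still unvisited, since $x^0_1\le99$. By (a), the number of round trips increases by one across each of the $m$ sites with $i\equiv2$. So the last edge has been crossed $2m+2$ times, and

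$$
\tau_{\rm cov}\ge x^{3m}_{2m+2}\ge1000\,k^{2m+1}=10^{4m+5}\quad\text{on }\mathcal E.
$$

Multiplying by $\mathbb P(\mathcal E)$ gives $\mathbb E\,\tau_{\rm cov}\ge320^m$. ∎

**Proof of Theorem 4.4.** Let $\sigma_U$ be the first time some count equals $U$, so that $\sigma_U<nU$. Fix a vertex $g$ and a power of two $U\ge2$. Condition on the history up to $\sigma=\sigma_{U/2}$, and suppose that $g$ is unvisited at that time. Let $\tau$ be the minimum of $\sigma_U$ and the hitting time of $g$. Probabilities and expectations in Steps 1–3 are conditional on this history.

*Step 1: the Poisson equation of the frozen chain.* Put $\pi_t(x)=\sum_{y\sim x}r_t(x)r_t(y)$. Let $\mathcal L_t$ be the Laplacian with conductances $r_t(x)r_t(y)$, acting on functions that vanish at $g$. Let $\mathcal G_t=\mathcal L_t^{-1}$ and $f_t=\mathcal G_t\mathbf 1$, with $f_t(g)=0$. Then $f_t\ge0$ and, for $\sigma\le t<\tau$,

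$$
\mathbb E\big[f_t(X_{t+1})-f_t(X_t)\mid X_0,\dots,X_t\big]=-\frac1{\pi_t(X_t)}.\tag{8}
$$

The entry $\mathcal G_t(x,x)$ is the effective resistance between $x$ and $g$. Up to time $\tau$ it is at most $R=n(1+U)^{2\alpha}$. Since $\mathcal G_t(x,y)\le\mathcal G_t(x,x)$, we have $f_\sigma\le nR$.

*Step 2: the change in the chain.* Conductances only decrease, so $D_t=\mathcal G_{t+1}-\mathcal G_t$ is positive semidefinite. Every entry of $D_t$ is therefore at most $\operatorname{tr}D_t$ in absolute value, and

$$
\sum_{\sigma\le t<\tau}\|f_{t+1}-f_t\|_\infty\le n\operatorname{tr}\mathcal G_\tau\le n^2R.
$$

Combining this with (8) and optional stopping at the bounded time $\tau$ gives

$$
\mathbb E\sum_{\sigma\le t<\tau}\frac1{\pi_t(X_t)}\le nR+n^2R\le2n^3(2U)^{2\alpha}.
$$

Put $W_t=1/\big(r_t(X_t)\,r_t(X_{t+1})\big)$. Its conditional mean given the history up to $t$ is $\deg(X_t)/\pi_t(X_t)$. Hence

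$$
\mathbb E\sum_{\sigma\le t<\tau}W_t\le2\Delta n^3(4U^2)^\alpha.\tag{9}
$$

*Step 3: a large count forces a large sum.* Suppose that $g$ is still unvisited at $\sigma_U$, and let $x$ be the vertex of count $U$. The last $U/2$ steps into $x$ occur after $\sigma$, and each has $u_t(x)\ge U/2$.

Successive departures from a given neighbour of $x$ occur at distinct counts of that neighbour. So at most $U/4$ of these steps come from a vertex of count below $U/(4\Delta)$. Each of the remaining steps, of which there are at least $U/4$, has $W_t\ge(U^2/(8\Delta))^\alpha$. By (9) and Markov's inequality,

$$
\mathbb P(g\text{ is unvisited at }\sigma_U)\le\frac{C}{U},\qquad C=8\Delta(32\Delta)^\alpha n^3.
$$

*Step 4: iteration.* Let $U_0$ be the least power of two that is at least $4nC$. Apply Step 3, with a union bound over $g$, to $U=U_0,2U_0,4U_0,\dots$. This gives

$$
\mathbb P(\tau_{\rm cov}>\sigma_{2^iU_0})\le4^{-(i+1)}\qquad(i\ge0).
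$$

Therefore

$$
\mathbb E\,\tau_{\rm cov}\le nU_0+\sum_{i\ge0}n\,2^{i+1}U_0\,4^{-(i+1)}=2nU_0\le16n^2C,
$$

which is the stated bound. ∎

**Proof of Corollary 4.5.** The first statement follows from Theorem 4.4. As $\alpha\to\infty$, the probability of each finite path under (1) converges to its probability under Node Counting with uniformly random tie-breaking. So $\mathbb P(\tau_{\rm cov}>t)$ converges for each $t$. Fatou's lemma and Theorem 4.3 give the second statement. ∎
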